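# Optimal Spectrum Management and the Price of Anarchy of Water-Filling in Large Frequency-Selective Interference Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ users who share $N$ Rayleigh-fading frequency bands and treat interference as noise. Each user may divide a power $P$ among the bands in any way. Maximizing the sum-rate in this setting is NP-hard in general, and we determine its optimum for large random networks. The optimum is $(C(P)+o(1))N\ln N$, where $C(P)$ is given by an explicit variational formula. We then show that every Nash equilibrium of the selfish water-filling game gives almost every user the rate $(\frac{P}{1+P}+o(1))\ln N$. The price of anarchy therefore converges, and its limit has a threshold at an SNR of 0 dB. The limit is one for $P\le1$ and lies strictly between $1$ and $6/5$ for every $P>1$. The guarantee extends to no-regret learning and requires neither weak interference nor convergence. We also determine the optimum of a single band with arbitrary power control. It exceeds the known on-off optimum $\ln N$ by a constant factor between $1.06$ and $1.2$.

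**Index Terms:** Frequency-selective fading, spectrum management, power control, iterative water-filling, random games, price of anarchy.

## I. Introduction

Links that share a wideband medium must decide how much power to place in each frequency band. When receivers treat interference as noise, the best decision solves a non-convex problem known as spectrum management. This problem is NP-hard [2], and its input consists of all the channel gains of the network. The standard distributed alternative is iterative water-filling [3], in which every link maximizes its own rate against the interference it measures. The usual conditions for its convergence require weak interference [4]. Its Nash equilibria (NE) can be very inefficient [5], and can be worse than those obtained when each link uses a single band [6].

Bistritz and Leshem [1] proposed judging a distributed scheme by its worst equilibrium in a large random network. They considered $N$ users and $N$ resource elements (REs), with one RE per user. They designed a game whose pure equilibria are all asymptotically optimal among such assignments.

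That benchmark grows like $N\ln\ln N$ under Rayleigh fading. Once users may spread their power and share REs, a sum-rate of order $N\ln N$ becomes available, as the single-band results of [7] suggest. This leaves two questions. What is the best sum-rate over all power allocations? How much of it is lost without coordination?

We answer both for independent Rayleigh gains with equal means. This fading model is narrower than that of [1], but the allocation is unrestricted. Up to an SNR of 0 dB, a central controller with all the gains and unlimited computation is asymptotically no better than the worst selfish equilibrium. Above 0 dB it is strictly better than the best equilibrium, but by less than 20%.

### A. Contributions of this paper

*1) The Optimum of a Random Network:* The closest earlier result is due to Ebrahimi, Maddah-Ali and Khandani [7]. They considered a single band in which each link is either silent or transmits at a fixed power. They proved that the optimum is $(1+o(1))\ln N$ and that a threshold on the direct gain attains it. Rate constraints and other fading laws were studied in [8], [9], again with a common power.

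There are several reasons to expect that intermediate powers add nothing. On-off control is optimal for two links and loses very little in simulations with more [10]. It is also asymptotically optimal in a decentralized model [11]. On the other hand, specially constructed networks give continuous power control a large advantage at high SNR [12].

We determine the leading constant under arbitrary power control, both for one band and for $N$ bands. To our knowledge neither constant was known. In particular, on-off control is asymptotically suboptimal even when all links are statistically identical. A better allocation combines a few strong links with many weak links, chosen so that the two groups interfere little with each other.

Our converse builds on the union bound of [7]. With unequal powers, a single bound for the set of active users is insufficient, so we integrate bounds over nested subsets. Selecting users by their small cross gains appears in [8]. The requirement that every subset be affordable is familiar from subgraph containment in random graphs [13], and concave envelopes are standard in multicarrier optimization [14]. A minimax argument shows that our converse and construction meet.

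*2) Equilibria of Selfish Water-Filling:* We find the asymptotic rates in all equilibria at once, without assuming that the equilibrium is unique. The lower bound uses a fixed deviation, in the manner of the smoothness arguments of [15], and so it extends to learning. The upper bound follows from one quadratic inequality satisfied by every allocation. The same inequality gives the threshold at 0 dB.

### B. Outline

Section II gives the model. Section III defines the game and the variational formula. Section IV determines the optimal sum-rate (Theorem IV.1) and the threshold (Theorem IV.2). Section V determines the equilibrium rates and the price of anarchy (Theorem V.1). Section VI concludes. The longer proofs are in the appendices.

## II. System Model

The network has $N$ transmitter-receiver pairs, called users, and $N$ REs. The noise power in each RE is one. An *allocation* $\mathbf p$ gives user $i$ a power $p_i^k\ge0$ in RE $k$, subject to $\sum_kp_i^k\le P$. The number $P>0$ is fixed as $N$ grows. It is the mean SNR of a user who puts all its power in one RE.

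### A. Channel Gain Assumptions

**Definition II.1.** Let $g_{ij}^k$ be the power gain from transmitter $j$ to receiver $i$ in RE $k$. We assume that the $N^3$ gains are independent exponential variables with mean one, and that they are constant in time.

### B. Performance

The noise plus interference and the SINR of user $i$ in RE $k$ are
$$I_i^k=1+\sum_{j\ne i}g_{ij}^kp_j^k,\qquad z_i^k=\frac{g_{ii}^kp_i^k}{I_i^k}.$$

**Definition II.2.** The rate of user $i$ in nats, the sum-rate and the optimal sum-rate are
$$R_i(\mathbf p)=\sum_k\ln(1+z_i^k),\qquad W(\mathbf p)=\sum_iR_i(\mathbf p),\qquad W^*=\max_{\mathbf p}W(\mathbf p).$$
The maximizing allocation may depend on all the gains.

## III. The Water-Filling Game

**Definition III.1.** In the water-filling game, user $i$ chooses $\mathbf p_i=(p_i^k)_k$ and has utility $R_i$. The price of anarchy is $\mathrm{PoA}=W^*/\min W(\mathbf p)$, where the minimum is over the pure NE.

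The strategy sets are compact and convex, and each utility is continuous and concave in the user's own strategy. Hence a pure NE exists [16].

### A. Learning Without Convergence

**Definition III.2.** For fixed gains, the average regret of a random allocation $\mathbf p$ is
$$\rho=\frac1N\sum_i\Big(\max_{\mathbf p_i'}\mathbb E R_i(\mathbf p_i',\mathbf p_{-i})-\mathbb E R_i(\mathbf p)\Big).$$

Every coarse correlated equilibrium has $\rho\le0$. If $\mathbf p$ is the allocation in a uniformly chosen round of a learning algorithm, then $\rho$ is the regret per user and per round.

### B. The Load of an SINR Vector

The following deterministic quantity turns out to be the value of $\ln N$ that one RE needs in order to support a given list of SINRs with total power $Q$.

**Definition III.3.** Let $z\in(0,\infty)^n$, $\lambda\in[0,\infty)^n$ and $Q\in(0,\infty]$. Put $a_i=\sqrt{\lambda_iz_i}$ and $m_{ij}=\min\{\lambda_i,\lambda_j\}$, and let
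$$F_Q(z,\lambda)=\frac1Q\Big(\sum_ia_i\Big)^2+\sum_{i,j}m_{ij}\ln\Big(1+\frac{a_ia_j}{m_{ij}}\Big),\tag{1}$$
where terms with $m_{ij}=0$ are zero. The *load* and the *rate* of $z$ are
$$\Gamma_Q(z)=\sup_{\lambda\ne0}\frac{F_Q(z,\lambda)}{\sum_i\lambda_i},\qquad r(z)=\sum_i\ln(1+z_i).$$
Define $c(0)=0$ and
$$c(Q)=\sup_{n\ge1}\ \sup_{z\in(0,\infty)^n}\frac{r(z)}{\Gamma_Q(z)}.\tag{2}$$
Finally, $C$ is the least concave function on $[0,\infty)$ with $C\ge c$.

The function $F_Q$ is nondecreasing in every $z_i$ and $\lambda_i$, and it is homogeneous of degree one in $\lambda$. It satisfies $F_Q(tz,\lambda)\le tF_Q(z,\lambda)$ for $t\ge1$. By Cauchy–Schwarz, $\Gamma_\infty(z)\le\Gamma_Q(z)\le\Gamma_\infty(z)+\sum_iz_i/Q$. Hence $c(Q)$ increases to $c(\infty)$ as $Q\to\infty$.

An event holds with high probability (w.h.p.) if its probability tends to one as $N\to\infty$. All $o(\cdot)$ terms are uniform over allocations.

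**Table I. Notation.**

| Symbol | Meaning |
|---|---|
| $L$ | $\ln N$ |
| $q$ | $P/(1+P)$ |
| $Q_k$ | total power $\sum_ip_i^k$ in RE $k$ |
| $s(z)$ | $\sum_iz_i/(1+z_i)$ |
| $J(\gamma)$ | $\gamma-1-\ln\gamma$ |
| $\operatorname{plim}$ | limit in probability as $N\to\infty$ |

## IV. The Optimal Sum-Rate Is Given by a Variational Formula

**Theorem IV.1 (Optimal Sum-Rate Main Theorem).** For every $P>0$,
$$\operatorname{plim}\frac{W^*}{N\ln N}=C(P).$$

**Theorem IV.2 (Threshold at 0 dB).**

1. If $P\le1$, then $C(P)=P/(1+P)$.
2. If $P>1$, then $\dfrac P{1+P}<C(P)\le\dfrac{P}{1+5P/6}$.
3. $\lim_{P\to\infty}C(P)=c(\infty)$, and $1.06<c(\infty)\le1.2$.

The idea of the proof is a budget calculation. There are about $e^{nL}$ ways to choose $n$ users, so each chosen user supplies $L$ nats that can pay for an unlikely pattern of gains. A direct gain of $dL$ costs $dL$ nats. Lowering the mean of many cross gains from one to $\gamma$ costs $J(\gamma)$ per gain. A pattern occurs when every subset of its users can pay for its own gains.

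In (1), $\lambda_i$ is the price of user $i$'s budget, and each cross gain is paid for by its cheaper end. A weak user has a low price, so it can reduce its mutual interference with a strong user cheaply. This is why unequal powers help.

### A. Converse

Let $\hat z^k$ be the vector of the SINRs in RE $k$ that are at least $N^{-2}$. The omitted SINRs contribute at most $1/N$ to the rate of the RE. An empty vector has $r=s=\Gamma_Q=0$.

**Lemma IV.3.** There are identically distributed variables $L_1,\dots,L_N\ge L$, depending only on the gains, with $\mathbb E(L_k-L)^2=O(\ln^2L)$ and the following property. W.h.p., for every $k$, every $Q\in(0,\infty]$ and all powers $(p_i^k)_i\in[0,P]^N$ with $Q_k\le Q$,
$$\Gamma_Q(\hat z^k)\le L_k.$$

*Proof:* See Appendix A. ∎

By Markov's inequality, w.h.p.
$$L_1-L=o(L),\qquad\sum_k(L_k-L)=o(NL),\qquad\sum_kL_k(L_k-L)=o(NL^2).\tag{3}$$

One choice of prices gives all the explicit upper bounds in this paper.

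**Lemma IV.4.** For every $z$ and $Q\in(0,\infty]$, with $r=r(z)$ and $s=s(z)$,
$$\frac{r^2}{Q}+\max\Big\{s^2,\ \frac56rs\Big\}\le s\,\Gamma_Q(z).\tag{4}$$

*Proof:* See Appendix B. ∎

Since $r\ge s$, inequality (4) gives $r/Q+5r/6\le\Gamma_Q(z)$. Therefore
$$c(Q)\le\frac1{1/Q+5/6}\le\frac65.\tag{5}$$

### B. Achievability

**Definition IV.5.** A *design* consists of finitely many classes $u=1,\dots,n$, with sizes $x_u>0$, powers $p_u>0$, direct levels $d_u>0$ and cross levels $\gamma_{uv}\in(0,1]$. Its *power* is $\sum_ux_up_u$. Its SINRs and its *value* are
$$\zeta_u=\frac{p_ud_u}{1+\sum_vx_vp_v\gamma_{uv}},\qquad V=\sum_ux_u\ln(1+\zeta_u).$$
The design is *feasible* if, for some $\delta\in(0,1)$ and all $t\in[0,1]^n$,
$$\sum_ux_ut_ud_u+\sum_{u,v}x_ux_v\min\{t_u,t_v\}J(\gamma_{uv})\le(1-\delta)\sum_ux_ut_u.\tag{6}$$

**Lemma IV.6.** Fix a feasible design, an RE and $\varepsilon>0$. W.h.p. there are disjoint sets of users, of sizes $\lfloor x_uL\rfloor$, with the following property. If the users of set $u$ transmit with power $p_u/L$ and all other users are silent, then every user of set $u$ has SINR at least $\zeta_u/(1+\varepsilon)$.

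*Proof:* See Appendix C. ∎

**Lemma IV.7.** For $0<Q<\infty$, $c(Q)$ is the supremum of the values of feasible designs of power at most $Q$.

*Proof:* Realize such a design in RE 1 by Lemma IV.6. By Lemma IV.3 and (3), the resulting sum-rate is at most $(c(Q)+o(1))L$ w.h.p. Letting $\varepsilon\to0$ gives $V\le c(Q)$.

Conversely, fix $z\in(0,\infty)^n$ and $0<x<1/\Gamma_Q(z)$. Give every class the size $x$. For powers with $x\sum_up_u\le Q$ and arbitrary cross levels, set
$$d_u=\frac{z_u}{p_u}\Big(1+x\sum_vp_v\gamma_{uv}\Big).$$
This design has $\zeta=z$ and value $x\,r(z)$. For $\lambda\ge0$, let
$$\Psi(\lambda;p,\gamma)=\sum_u\lambda_ud_u+x\sum_{u,v}m_{uv}J(\gamma_{uv}).$$
By homogeneity, the design is feasible if the maximum of $\Psi$ over the probability simplex is below one.

Suppose first that all $\lambda_u>0$. With $A=\sum_ua_u$, choose
$$p_u=\frac{Qa_u}{xA},\qquad\gamma_{uv}=\frac1{1+w_{uv}},\qquad w_{uv}=\frac{a_ua_v}{m_{uv}}.$$
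Then $\sum_u\lambda_uz_u/p_u=xA^2/Q$ and $\lambda_uz_up_v/p_u=m_{uv}w_{uv}$. Also $w\gamma+J(\gamma)=\ln(1+w)$ when $\gamma=1/(1+w)$. Thus $\Psi=xF_Q(z,\lambda)$ for this choice, and
$$\inf_{p,\gamma}\Psi(\lambda;p,\gamma)\le x\,\Gamma_Q(z)\sum_u\lambda_u.$$
Since $\Psi$ is nondecreasing in $\lambda$, this bound extends to all $\lambda\ge0$.

The function $\Psi$ is continuous, concave in $\lambda$ and convex in $(\ln p,\ln\gamma)$. The simplex is compact and convex, and the domain of $(\ln p,\ln\gamma)$ is convex. Sion's minimax theorem [17] therefore gives
$$\inf_{p,\gamma}\max_\lambda\Psi=\max_\lambda\inf_{p,\gamma}\Psi\le x\,\Gamma_Q(z)<1.$$
So some choice of $(p,\gamma)$ is feasible. Let $x\uparrow1/\Gamma_Q(z)$ and take the supremum over $z$. ∎

*Proof of Theorem IV.1:* The function $C$ is concave and nonnegative on $[0,\infty)$, hence nondecreasing. Every allocation has $\sum_kQ_k\le NP$. By Lemma IV.3, (3) and (5), w.h.p. every allocation satisfies
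$$W\le1+\sum_kc(Q_k)L_k\le1+L\sum_kC(Q_k)+\frac65\sum_k(L_k-L)\le(C(P)+o(1))NL.$$

For the lower bound, fix $\varepsilon>0$. Since $C$ is continuous at $P$, there are $Q',Q''\ge0$ and $\theta\in[0,1]$ with
$$\theta Q'+(1-\theta)Q''<P,\qquad\theta c(Q')+(1-\theta)c(Q'')\ge C(P)-\varepsilon.$$
By Lemma IV.7, choose feasible designs of powers at most $Q'$ and $Q''$ whose values are within $\varepsilon$ of $c(Q')$ and $c(Q'')$. Zero power means a silent RE. Use the first design in $\lfloor\theta N\rfloor$ REs and the second in the rest.

Independently in each RE, choose uniformly among the families of sets described in Lemma IV.6. Leave the RE silent if there is none. By Markov's inequality, w.h.p. only $o(N)$ REs fail.

It remains to enforce the power constraints. The total power $T_i$ of user $i$ is a sum of independent nonnegative terms, each of size $O(1/L)$. By symmetry between users, $\mathbb ET_i$ is below $P$ by a fixed margin for large $N$. Hence $\operatorname{Var}T_i=O(1/L)$ and $\Pr(T_i>P)=O(1/L)$. Cauchy–Schwarz gives $\mathbb E[T_i\mathbf 1\{T_i>P\}]=O(L^{-1/2})$.

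Silence every user with $T_i>P$, which does not harm the others. In each RE that it uses, such a user has power $\Omega(1/L)$ and a guaranteed rate of $O(1)$. The guaranteed rate lost is therefore $O(L)\sum_iT_i\mathbf 1\{T_i>P\}$, which is $o(NL)$ w.h.p. Thus $W^*\ge(C(P)-O(\varepsilon))NL$ w.h.p. ∎

### C. The Threshold at 0 dB

*Proof of Theorem IV.2:* Take one class with size $x$, power $P/x$, direct level $1-\delta$ and cross level one. This design is feasible and has value $x\ln(1+(1-\delta)q/x)$. Letting $x\to\infty$ and $\delta\to0$ gives $C(P)\ge q$.

For Part 1, fix $z$ and $Q$, and put $\tilde r=r/\Gamma_Q$ and $\tilde s=s/\Gamma_Q$. By (4),
$$\tilde r^2\le Q\,\tilde s(1-\tilde s),$$
so $\tilde r\le\sqrt Q/2$. If $Q\le1$, then $\tilde s\le\tilde r\le1/2$. Hence $\tilde r^2\le Q\tilde r(1-\tilde r)$, that is, $\tilde r\le Q/(1+Q)$.

So $c$ is bounded by the function that equals $Q/(1+Q)$ on $[0,1]$ and $\sqrt Q/2$ on $[1,\infty)$. This function is concave, because both pieces are concave and have value $1/2$ and slope $1/4$ at $Q=1$. It therefore bounds $C$, which proves Part 1.

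The upper bounds in Parts 2 and 3 follow from (5), since $Q/(1+5Q/6)$ is concave. The limit in Part 3 follows from $c(P)\le C(P)\le c(\infty)$.

For the lower bounds, use two classes with sizes $x$ and $y$ and powers $\beta Q/x$ and $(1-\beta)Q/y$. Set
$$\gamma_{11}=\alpha,\quad\gamma_{12}=\gamma_{21}=\gamma,\quad\gamma_{22}=1,\qquad d_1=1-\delta-xJ(\alpha),\quad d_2=1-\delta-2xJ(\gamma).$$
Whenever $d_1,d_2>0$, this design satisfies (6), because $\min\{t_1,t_2\}\le t_2$. Letting $y\to\infty$ and $\delta\to0$ gives
$$c(Q)\ge x\ln\Big(1+\frac{\beta\,(1-xJ(\alpha))}{x\,(1/Q+\beta\alpha+(1-\beta)\gamma)}\Big)+\frac{(1-\beta)(1-2xJ(\gamma))}{1/Q+\beta\gamma+1-\beta}.\tag{7}$$

Take $Q=P$, $\alpha=1$ and $\gamma=1-\beta q/x$, with $x$ large. Then $2xJ(\gamma)=\beta^2q^2/x+O(x^{-2})$. The second term of (7) is $(1-\beta)q+O(x^{-2})$, and the first is
$$\beta q+\frac{\beta^2q^2}{x}\Big((1-\beta)q-\frac12\Big)+O(x^{-2}).$$
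If $P>1$, then $q>1/2$, and we can fix $\beta>0$ with $(1-\beta)q>1/2$. For large $x$ the sum exceeds $q$. This proves Part 2.

Finally take $x=\beta=\gamma=1/2$ and $\alpha=2/5$, and let $Q\to\infty$. The two terms of (7) tend to $0.5272\ldots$ and $0.5379\ldots$, so $c(\infty)>1.06$. ∎

The same lemmas settle the single-band problem.

**Corollary IV.8 (On-Off Control Is Suboptimal).** Let $N$ users share one RE, each with any power in $[0,P]$, and let $W_1^*$ be the optimal sum-rate. For every $P>0$,
$$\operatorname{plim}\frac{W_1^*}{\ln N}=c(\infty)\in(1.06,\,1.2].$$

*Proof:* The upper bound is Lemma IV.3 with $Q=\infty$, together with (3). For the lower bound, apply Lemmas IV.6 and IV.7 with a large finite $Q$. The powers $p_u/L$ are below $P$ for large $N$, and $c(Q)\to c(\infty)$. ∎

When the powers are restricted to $\{0,P\}$, the corresponding limit is one [7]. By (7), two nonzero power levels already gain more than 6%.

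## V. Selfish Water-Filling Is Asymptotically Optimal Exactly up to 0 dB

**Theorem V.1 (Water-Filling Main Theorem).** Fix $P>0$. W.h.p. both of the following hold.

1. Every pure NE satisfies $\frac1N\sum_i|R_i-q\ln N|=o(\ln N)$.
2. Every random allocation with average regret $\rho$ satisfies $\frac1N\mathbb EW\ge(q-o(1))\ln N-\rho$.

Consequently,
$$\operatorname{plim}\mathrm{PoA}=\frac{(1+P)\,C(P)}{P}.$$
This limit equals one for $P\le1$. For $P>1$ it exceeds one and is at most $\frac{6+6P}{6+5P}<\frac65$. The limit is the same if the worst NE is replaced by the best NE.

Part 1 is also a fairness statement, since all but $o(N)$ users get asymptotically the same rate. For comparison, all direct gains are at most $3L$ w.h.p. A user confined to one RE, as in [1], therefore gets at most $\ln(1+3PL)=(1+o(1))\ln\ln N$.

The proof first shows that no allocation can put much extra interference on the good REs of a typical user. We then combine the water-filling conditions with (4).

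### A. Interference in the Good REs

Let $\ell=L-3\ln L$ and $G_i=\{k:g_{ii}^k\ge\ell\}$, so that $\mathbb E|G_i|=L^3$. Put $\xi=L^{-1/2}$ and $M=(1-\xi)L^3$. Let $\bar I_i$ be the average of $I_i^k$ over $k\in G_i$.

**Lemma V.2.** W.h.p., $|G_i|\ge M$ for all $i$, and every allocation satisfies
$$\frac1N\sum_i\bar I_i\le D:=1+P\,\frac{1+\xi}{1-\xi}.$$

*Proof:* A Chernoff bound gives $\Pr(|G_i|<M)\le e^{-L^2/2}$. For fixed $j$ and $k$, the variable
$$Y_j^k=\sum_{i\ne j}g_{ij}^k\mathbf 1\{k\in G_i\}$$
has independent summands, and $\mathbb Ee^{tY_j^k}\le\exp(L^3t/(1-t))$ for $0<t<1$. Taking $t=\xi/4$ gives $\Pr(Y_j^k>(1+\xi)L^3)\le e^{-L^2/6}$. W.h.p. none of these $N+N^2$ events occurs. Then
$$\sum_i(\bar I_i-1)\le\frac1M\sum_{j,k}p_j^kY_j^k\le NP\,\frac{1+\xi}{1-\xi}.\qquad\blacksquare$$

### B. The Rates in Equilibrium

*Proof of Theorem V.1:* We start with Part 2. Suppose user $i$ deviates by spreading its power equally over $G_i$. The function $I\mapsto\ln(1+b/I)$ is convex and decreasing, and $n\ln(1+b/n)$ increases with $n$. The deviation therefore earns at least $M\ln(1+P\ell/(M\bar I_i))$. By Jensen's inequality and Lemma V.2, for every allocation the average of this quantity over users is at least
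$$M\ln\Big(1+\frac{P\ell}{MD}\Big)=(q-o(1))L.$$
Taking expectations proves Part 2.

Now fix a pure NE. Each user spends all its power. By the optimality conditions of its concave problem, there is $\mu_i>0$ with
$$\frac{g_{ii}^k}{I_i^k+g_{ii}^kp_i^k}\le\mu_i\quad\text{for all }k,\tag{8}$$
with equality when $p_i^k>0$. Multiplying by $p_i^k$ and summing gives
$$S_i:=\sum_k\frac{z_i^k}{1+z_i^k}=\mu_iP.$$
For $k\in G_i$, (8) implies $1/\mu_i\le I_i^k/\ell+p_i^k$. Average this over $k\in G_i$ and then over $i$. Since $R_i\ge S_i$, we obtain
$$\frac1N\sum_i\frac1{R_i}\le\frac1N\sum_i\frac1{S_i}\le\frac{D}{P\ell}+\frac1M=\frac{1+o(1)}{qL}.\tag{9}$$

We next prove that
$$W\le(q+o(1))NL.\tag{10}$$
For $P\le1$ this follows from Theorems IV.1 and IV.2, so let $P>1$. Write $r_k=r(\hat z^k)$ and $s_k=s(\hat z^k)$, and put
$$\bar r=\frac1{NL}\sum_kr_k,\qquad\bar s=\frac1{NL}\sum_ks_k.$$
Lemmas IV.3 and IV.4 give $s_k\le L_k$ and $r_k^2\le Q_ks_k(L_k-s_k)$. By Cauchy–Schwarz,
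$$\Big(\sum_kr_k\Big)^2\le NP\Big(\sum_ks_k(L-s_k)+\sum_kL_k(L_k-L)\Big).$$
Concavity of $s(L-s)$ and (3) now yield
$$\bar r^2\le P\,\bar s(1-\bar s)+o(1).\tag{11}$$
By (9), $\sum_iS_i\ge(q-o(1))NL$. The SINRs omitted from the vectors $\hat z^k$ add up to at most one, so $\bar s\ge q-o(1)$. Since $q>1/2$, the right side of (11) is at most $Pq(1-q)+o(1)=q^2+o(1)$. This proves (10).

Finally, put $y_i=R_i/(qL)$. By (9) and (10), the averages of $y_i$ and of $1/y_i$ are both at most $1+o(1)$. Hence the average of $(y_i-1)^2/y_i=y_i+1/y_i-2$ is $o(1)$. By Cauchy–Schwarz,
$$\Big(\frac1N\sum_i|y_i-1|\Big)^2\le\Big(\frac1N\sum_iy_i\Big)\Big(\frac1N\sum_i\frac{(y_i-1)^2}{y_i}\Big)=o(1).$$
This is Part 1. The statements about the price of anarchy follow from Theorems IV.1 and IV.2. ∎

## VI. Conclusion

We determined the leading term of the optimal sum-rate in a large Rayleigh frequency-selective network, over all power allocations. We also determined the rates in every equilibrium of selfish water-filling. The two agree exactly when the SNR is at most 0 dB. At every higher fixed SNR, coordination gains a constant factor smaller than $6/5$. Part of this gain comes from combining strong and weak links, which also shows that on-off power control is not asymptotically optimal.

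These results concern interference treated as noise, and they do not determine the Shannon capacity. They are asymptotic, with error terms that decay slowly in $N$. Three questions remain open. The first is the numerical value of $c(\infty)$. The second is whether a polynomial-time algorithm attains $C(P)$ for $P>1$. The third is how the threshold changes with path loss and other fading laws.

## Appendix A: Proof of the Converse

*Proof of Lemma IV.3:* Fix an RE and omit its index. Let $\eta=1/L$, and let $\mathcal G$ be the set of integer powers of $e^\eta$ in $[N^{-5},N]$. Then $|\mathcal G|\le7L^2$.

*Step 1: A bound for all subsets.* A *labelled set* is a nonempty set $S$ of users with labels $(\nu_i,\pi_i,\lambda_i')\in\mathcal G^3$. Put $m_{ij}'=\min\{\lambda_i',\lambda_j'\}$ and $w_{ij}=\nu_i\pi_j/m_{ij}'$, and let
$$X(S)=(1-\eta)\sum_{i\in S}g_{ii}+\sum_{i\ne j\in S}\big(\ln(1+w_{ij})-w_{ij}g_{ij}\big).$$
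A unit exponential variable $g$ has $\mathbb Ee^{-wg}=1/(1+w)$ for $w>-1$. Hence $\mathbb Ee^{X(S)}=L^{|S|}$.

Let $\Lambda$ be the larger of $L$ and the maximum of $X(S)/|S|$ over all labelled sets. There are at most $(N|\mathcal G|^3)^n$ labelled sets of size $n$. Markov's inequality and a union bound give, for $t\ge1$,
$$\Pr\big(\Lambda>L+\ln(L|\mathcal G|^3)+t\big)\le\sum_{n\ge1}e^{-nt}\le2e^{-t}.$$
For this RE, define
$$L_k=\frac{e^\eta(1+1/N)}{1-3\eta}\big(\Lambda+\ln(1+3PL)\big).$$
The prefactor is $1+O(1/L)$, so $\mathbb E(L_k-L)^2=O(\ln^2L)$.

With probability at least $1-1/N$, all $N^2$ direct gains of the network are at most $3L$. The rest of the proof is deterministic on this event.

*Step 2: Choosing the labels.* Fix the powers and let $S=\{i:z_i\ge N^{-2}\}$, which we may assume is nonempty. Fix $\lambda\ge0$ on $S$ with $\sum_i\lambda_i=1$. For $i\in S$ we have
$$\frac{N^{-2}}{3L}\le p_i\le P,\qquad\frac{N^{-2}}P\le\frac{z_i}{p_i}\le3L.$$
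For large $N$ we can therefore round as follows, changing each number by a factor of at most $e^\eta$:

- $\lambda_i'$ is $\lambda_i+N^{-2}$ rounded up to $\mathcal G$;
- $\pi_i$ is $p_i$ rounded down to $\mathcal G$;
- $\nu_i$ is $(1-\eta)\lambda_i'z_i/p_i$ rounded down to $\mathcal G$.

Since $g_{ii}=z_iI_i/p_i$, these labels satisfy
$$(1-\eta)\lambda_i'g_{ii}\ge\nu_i\Big(1+\sum_{j\in S\setminus\{i\}}\pi_jg_{ij}\Big).\tag{12}$$

*Step 3: Integration over nested subsets.* The sets $S_t=\{i\in S:\lambda_i'>t\}$ inherit the labels, so $X(S_t)\le\Lambda|S_t|$, with $X(\emptyset)=0$. Integrating over $t>0$ gives
$$(1-\eta)\sum_i\lambda_i'g_{ii}+\sum_{i\ne j}\big(m_{ij}'\ln(1+w_{ij})-\nu_i\pi_jg_{ij}\big)\le\Lambda\sum_i\lambda_i'.$$
Substituting (12) removes all the gains:
$$\sum_i\nu_i+\sum_{i\ne j}m_{ij}'\ln(1+w_{ij})\le\Lambda\sum_i\lambda_i'.\tag{13}$$

*Step 4: Removing the powers.* Put $z_i'=w_{ii}$ and $a_i'=\sqrt{\lambda_i'z_i'}=\sqrt{\nu_i\pi_i}$. Then $(1-3\eta)z_i\le z_i'\le z_i\le3PL$. Since $\sum_i\pi_i\le Q$, Cauchy–Schwarz gives $\sum_i\nu_i\ge(\sum_ia_i')^2/Q$. Moreover,
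$$(1+w_{ij})(1+w_{ji})\ge\big(1+\sqrt{w_{ij}w_{ji}}\big)^2=\Big(1+\frac{a_i'a_j'}{m_{ij}'}\Big)^2.$$
Use these bounds in (13) and add the diagonal terms $\lambda_i'\ln(1+z_i')$. This yields
$$F_Q(z',\lambda')\le\big(\Lambda+\ln(1+3PL)\big)\sum_i\lambda_i'.$$
Finally, $\sum_i\lambda_i'\le e^\eta(1+1/N)$, and the properties of $F_Q$ give $F_Q(\hat z,\lambda)\le F_Q(z',\lambda')/(1-3\eta)$. Hence $F_Q(\hat z,\lambda)\le L_k$. ∎

## Appendix B: Proof of the Load Inequality

*Proof of Lemma IV.4:* Write $r_i=\ln(1+z_i)$ and $\sigma(u)=1-e^{-u}$. Choose $\lambda_i=\sigma(r_i)=z_i/(1+z_i)$. Then $\sum_i\lambda_i=s$ and $a_i=2\sinh(r_i/2)\ge r_i$. The first term of (1) is therefore at least $r^2/Q$.

Consider a pair of entries with rates $u\ge v$. Its term in the double sum is $\sigma(v)f(v)$, where
$$f(v)=\ln\big(1+2\sinh(u/2)\,e^{v/2}\big).$$
Let $\psi(v)=v/\sigma(v)\ge1$, with $\psi(0)=1$. It suffices to prove that, for $0\le v\le u$,
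$$f(v)\ge\sigma(u)\qquad\text{and}\qquad f(v)\ge\tfrac5{12}\big(u+\sigma(u)\psi(v)\big).\tag{14}$$
Multiplying these by $\sigma(v)$ and summing over ordered pairs gives $s^2$ and $\frac56rs$, respectively.

The first inequality holds because $f(v)\ge\ln(1+u)\ge1-e^{-u}$.

For the second, we reduce to $v=0$. We have $2\sinh(u/2)e^{v/2}=\sigma(u)e^{(u+v)/2}\ge\sigma(u)e^v$. Consequently,
$$f'(v)\ge\frac{\sigma(u)}{2(1+e^{-v})}.$$
Also
$$\psi'(v)=\frac{1-e^{-v}-ve^{-v}}{(1-e^{-v})^2}\le\frac1{1+e^{-v}},$$
since this inequality is equivalent to $v\ge2\tanh(v/2)$. Thus $f(v)\ge f(0)+\frac12\sigma(u)(\psi(v)-1)$. It remains to show that $f(0)\ge\frac5{12}(u+\sigma(u))$.

Put $y=e^{-u/2}\in(0,1]$, so that $f(0)=-\ln y+\ln(1+y-y^2)$. For $0\le b\le1/4$ we have $\ln(1+b)\ge7b/8$. Hence
$$24\Big(f(0)-\tfrac5{12}(u+\sigma(u))\Big)\ge h(y):=-4\ln y-11y^2+21y-10.$$
The derivative $h'(y)=-(22y^2-21y+4)/y$ vanishes at $y_\pm=(21\pm\sqrt{89})/44$. So $h$ decreases on $(0,y_-)$, increases on $(y_-,y_+)$ and decreases on $(y_+,1]$. Since $h(y_-)=0.104\ldots$ and $h(1)=0$, we have $h\ge0$ on $(0,1]$. ∎

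## Appendix C: Existence of the Users in a Feasible Design

*Proof of Lemma IV.6:* Omit the RE index. Take $B=\sum_u\lfloor x_uL\rfloor=O(L)$ positions, of which $\lfloor x_uL\rfloor$ belong to class $u$. For positions $i$ and $j$, write $d_i$ and $\gamma_{ij}$ for the levels of their classes.

*Step 1: A tilted law.* Let $\phi$ be an injection from positions to users. Define a product law $\mathbb P_\phi$ on the gains as follows:

- $g_{\phi(i)\phi(i)}$ is conditioned to be at least $d_iL$;
- for $i\ne j$, $g_{\phi(i)\phi(j)}$ is exponential with mean $\gamma_{ij}$;
- all other gains keep their original law.

Let $H_\phi$ be the density of $\mathbb P_\phi$ with respect to the original law. It is the product of the factors
$$e^{d_iL}\mathbf 1\{g_{\phi(i)\phi(i)}\ge d_iL\}\qquad\text{and}\qquad e^{J(\gamma_{ij})+\Delta_{ij}}\quad(i\ne j),$$
where $\Delta_{ij}=(1-\gamma_{ij})(1-g_{\phi(i)\phi(j)}/\gamma_{ij})$. Each factor has mean one under the original law.

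Let $\mathcal E_\phi$ be the event that both of the following hold:

(a) $\sum_{i\ne j\in T}\Delta_{ij}\le\delta|T|L/2$ for every set $T$ of positions.

(b) For every position $i$, of class $u$, and every class $v$, the gains $g_{\phi(i)\phi(j)}$ from the positions $j\ne i$ of class $v$ add up to at most $(1+\varepsilon)x_v\gamma_{uv}L$.

Under $\mathbb P_\phi$ the variables $\Delta_{ij}$ are independent. They satisfy $\mathbb E_\phi e^{t\Delta_{ij}}\le e^{t^2/2}$ for $t\ge0$, because $e^b/(1+b)\le e^{b^2/2}$ for $b\ge0$. So (a) fails for a given $T$ with probability at most $e^{-\delta^2L^2/8}$, and there are only $2^B=e^{O(L)}$ sets $T$. Each of the $O(L)$ conditions in (b) fails with probability $e^{-\Omega(L)}$. Hence $\mathbb P_\phi(\mathcal E_\phi)\to1$.

Let $Z$ be the average of $H_\phi\mathbf 1_{\mathcal E_\phi}$ over all injections $\phi$. Under the original law, $\mathbb EZ\to1$.

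*Step 2: The second moment.* Fix injections $\phi$ and $\phi'$. Let $T$ be the set of positions that $\phi'$ maps into the image of $\phi$. Let $t_ux_uL$ be the number of positions of class $u$ in $T$, so that $t\in[0,1]^n$.

On $\mathcal E_{\phi'}$, the product of the factors of $H_{\phi'}$ that involve only positions in $T$ is at most
$$\exp\Big(L^2\sum_ux_ut_ud_u+L^2\sum_{u,v}x_ux_vt_ut_vJ(\gamma_{uv})+\frac\delta2|T|L\Big)\le N^{(1-\delta/2)|T|}.$$
Here we used (6) and $t_ut_v\le\min\{t_u,t_v\}$. Every other factor of $H_{\phi'}$ involves a user outside the image of $\phi$. The product of these factors is independent of $H_\phi$ and has mean one. Therefore
$$\mathbb E\big[H_\phi\mathbf 1_{\mathcal E_\phi}H_{\phi'}\mathbf 1_{\mathcal E_{\phi'}}\big]\le N^{(1-\delta/2)|T|}.$$
For a uniformly random $\phi'$, we have $\Pr(|T|=b)\le\binom Bb(B/N)^b\le(B^2/N)^b$. It follows that
$$\mathbb EZ^2\le\sum_{b\ge0}\big(B^2N^{-\delta/2}\big)^b\to1.$$
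Thus $\Pr(Z>0)\ge(\mathbb EZ)^2/\mathbb EZ^2\to1$.

If $Z>0$, some injection has direct gains at least $d_iL$ and satisfies (b). With the powers $p_u/L$, each of its users of class $u$ has SINR at least
$$\frac{p_ud_u}{1+(1+\varepsilon)\sum_vx_vp_v\gamma_{uv}}\ge\frac{\zeta_u}{1+\varepsilon}.\qquad\blacksquare$$
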